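\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{overview}{Overview}

\newcommand{\co}{\colon\thinspace}
\newcommand{\del}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\UW}{UW}

\begin{document}

\title[Uryson width descends, except in dimension one]{Uryson width descends from the universal cover, except in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert, Banerjee and Papasoglu asked whether the $1$-Uryson width of a compact Riemannian polyhedron $X$ is controlled by that of its universal cover $\widetilde X$. We study this question for the $k$-width, under connectivity assumptions on $\widetilde X$ that are automatic when $k=1$. We prove that if $\pi_1(X)$ has finite cohomological dimension, then the answer is yes for every $k\geq 2$. For example, if $X$ is nonpositively curved, then
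$$\UW_k(X)\leq C_k\cdot \UW_k(\widetilde X),$$
and the same bound holds for all covers of $X$. Dimension one is a true exception. We construct $2$-complexes with free fundamental group such that $\UW_1(\widetilde X)\leq 4$, while every finite cover of $X$ has $1$-width as large as we like. For these complexes the $2$-width of $X\times\RR$ stays bounded.
\end{abstract}
\maketitle

\section{Introduction}

The Uryson width $\UW_k(X)$ measures how far a metric space $X$ is from being $k$-dimensional. It is the infimum of the numbers $w$ for which $X$ admits a continuous map to a simplicial complex of dimension at most $k$ with all fibers of diameter at most $w$. Some geometric arguments, such as that of Gromov and Lawson for $3$-manifolds of positive scalar curvature \cite{GL83}, need loops to bound and therefore estimate the width of the universal cover. One would like to bring such estimates down to the space itself. The following question was raised for $3$-manifolds by Alpert, Balitskiy and Guth \cite{ABG21}, and in general by Alpert, Banerjee and Papasoglu \cite{ABP25}.

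\begin{question}\label{q:one}
Is $\UW_1(X)$ uniformly bounded over all compact Riemannian polyhedra $X$ with $\UW_1(\widetilde X)\leq 1$?
\end{question}

A bound holds when $\pi_1(X)$ is finite or infinite cyclic, by Katz \cite{Ka88}, and when $\pi_1(X)$ is virtually cyclic or $X$ is a surface, by \cite{ABP25}. Related estimates appear in \cite{BB21} and \cite{BI26}. In higher dimensions the evidence has been negative: there are closed $4$-manifolds $M$ with $\UW_2(\widetilde M)$ bounded and $\UW_2(M)$ arbitrarily large \cite{ABG21}.

However, Question~\ref{q:one} contains two hidden hypotheses. The space $\widetilde X$ is $1$-connected, and its balls are $0$-connected. To pose the question in dimension $k$, we should raise these indices along with the index of the width. Fix a nondecreasing function $\rho\co[1,\infty)\to[1,\infty)$, and write $B(x,r)$ for a closed ball. A metric space is \emph{uniformly $(k-1)$-connected with control $\rho$} if, for $j\leq k-1$ and $r\geq 1$, every map from $S^j$ to a ball $B(x,r)$ extends to a map from the $(j+1)$-disk to $B(x,\rho(r))$.

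\begin{question}[Main question]\label{q:main}
Fix $k$ and $\rho$. Consider the compact Riemannian polyhedra $X$ such that $\widetilde X$ is $k$-connected, is uniformly $(k-1)$-connected with control $\rho$, and has $\UW_k(\widetilde X)\leq 1$. Is $\UW_k(X)$ uniformly bounded?
\end{question}

For $k=1$ and $\rho(r)=r$ this is exactly Question~\ref{q:one}. The $4$-manifolds of \cite{ABG21} have fundamental group $\ZZ^5$ and share one periodic universal cover. So they satisfy every assumption for $k=2$ except the vanishing of $\pi_2$, and that assumption cannot be dropped.

Our main result answers Question~\ref{q:main} positively in all dimensions $k\geq2$, for fundamental groups of finite cohomological dimension.

\begin{thmintro}\label{thm:main}
For every $k\geq 2$ and every $\rho$ there is a constant $D=D(k,\rho)$ with the following property. Let $X$ be a compact Riemannian polyhedron whose fundamental group has finite cohomological dimension. Suppose that $\widetilde X$ is $k$-connected and uniformly $(k-1)$-connected with control $\rho$, and that $\UW_k(\widetilde X)\leq 1$. Then
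\[\UW_k(X')\leq D\]
for $X'=X$, and more generally for every cover $X'$ of $X$.
\end{thmintro}

The constant does not depend on the group, on its cohomological dimension, or on $\dim X$. The assumption on the group is automatic when $X$ is aspherical. For nonpositively curved spaces all the topological assumptions hold, and the width of the universal cover can be read off, up to a constant, from any cover with large systole.

\begin{corintro}\label{cor:npc}
For every $k\geq2$ there is a constant $C_k$ such that every cover $X'$ of a compact nonpositively curved Riemannian polyhedron $X$ satisfies
\[\UW_k(X')\leq C_k\cdot\UW_k(\widetilde X).\]
If the systole of $X'$ exceeds $2C_k\cdot \UW_k(\widetilde X)$, then also $\UW_k(\widetilde X)\leq\UW_k(X')$.
\end{corintro}

There is also a version for arbitrary regular covers, with no connectivity assumption. A space has \emph{asymptotic dimension at most $k$ with control $\rho$} if, for each $s\geq 1$, it is covered by sets of diameter at most $\rho(s)$ so that no set of diameter at most $s$ meets more than $k+1$ of them.

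\begin{thmintro}\label{thm:asdim}
Let $k\geq2$, and let $Z$ be a regular cover of a compact Riemannian polyhedron, with deck group $\Gamma$ of finite cohomological dimension. If $Z$ has asymptotic dimension at most $k$ with control $\rho$, then $\UW_k(Z/\Gamma')\leq D(k,\rho)$ for every subgroup $\Gamma'\leq\Gamma$.
\end{thmintro}

Theorem~\ref{thm:main} is false for $k=1$, and it cannot be repaired by passing to a finite cover.

\begin{thmintro}\label{thm:one}
For every $D$ there is a compact piecewise Euclidean $2$-complex $X$ with free fundamental group such that $\UW_1(\widetilde X)\leq 4$, while $\UW_1(X')\geq D$ for every finite cover $X'$ of $X$. The same lower bound holds for every regular cover with amenable deck group.
\end{thmintro}

In particular the answer to Question~\ref{q:one} is no. Combining the positive and negative results, we find that the formula $\dim(X\times\RR)=\dim X+1$ has no analogue for Uryson width. Dranishnikov \cite{Dr09} found a failure of this kind for asymptotic dimension.

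\begin{corintro}\label{cor:product}
There are compact $2$-complexes $X$ with $\UW_1(X)$ arbitrarily large and $\UW_2(X\times\RR)$ uniformly bounded.
\end{corintro}

The proof of Theorems~\ref{thm:main} and~\ref{thm:asdim} follows the pattern of two classical arguments, keeping track of distances throughout. The first shows that the cohomological dimension of a group of type FP is detected by compactly supported cohomology \cite[VIII.6.7]{Br82}. The second is the passage from algebraic to geometric dimension, due to Eilenberg--Ganea \cite{EG57} and Wall \cite{Wa65}. The closest earlier result that we know is the inequality between the cohomological and asymptotic dimensions of a group of type FP \cite{Dr09}. That inequality gives no bound on the size of fibers in the quotient, and such a bound is the whole issue here. In dimension one, the passage from algebra to geometry is the Stallings--Swan theorem, and Theorem~\ref{thm:one} shows that it has no counterpart with uniform bounds.

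\begin{overview}
In Section~\ref{s:fill} we turn the hypotheses on the cover into a linear and local rule for filling boundaries. In Section~\ref{s:equiv} we make this rule equivariant. Section~\ref{s:compress} uses it to prove Theorems~\ref{thm:main} and~\ref{thm:asdim} and Corollary~\ref{cor:npc}. Section~\ref{s:one} contains the proofs of Theorem~\ref{thm:one} and Corollary~\ref{cor:product}.
\end{overview}

\section{Local fillings of boundaries}\label{s:fill}

All polyhedra and covering spaces are connected, and covering spaces carry the lifted length metric. We begin with two standard facts that let us work with open covers. The first needs a word of proof because the maps in the definition of width are not assumed to be proper.

\begin{lemma}\label{l:cover}
Let $Z$ be a covering space of a compact Riemannian polyhedron, with $\UW_k(Z)<w$. Then $Z$ has a locally finite open cover $\mathcal U=\mathcal U_0\cup\dots\cup\mathcal U_k$ by sets of diameter less than $w$, where each $\mathcal U_i$ consists of pairwise disjoint sets.
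\end{lemma}

\begin{proof}
Let $f\co Z\to Y$ be a map to a $k$-complex with fibers of diameter less than $w$. The fibers are compact. Let $q\co Z\to Z'$ be the quotient map that collapses each component of each fiber. Such a component has arbitrarily small relatively compact open neighborhoods $W$ with $\del W$ disjoint from the fiber, and $W\setminus f^{-1}(f(\del W))$ is then a saturated open neighborhood of it. Hence $q$ is closed, and $Z'$ is locally compact, separable and metrizable. The induced map $Z'\to Y$ has totally disconnected fibers. By Hurewicz's theorem on dimension-lowering maps, applied on compact sets, and the countable sum theorem \cite{En95}, we have $\dim Z'\leq k$. Each point of $Z'$ has a neighborhood whose preimage has diameter less than $w$. Refine these neighborhoods to a locally finite open cover made of $k+1$ disjoint families, and pull it back.
\end{proof}

\begin{lemma}\label{l:lift}
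Let $X'$ be a cover of a compact Riemannian polyhedron $X$. Suppose that $\UW_k(X')<w$ and that the systole of $X'$ is at least $2w$. Then $\widetilde X$ has a $\pi_1(X')$-invariant cover of multiplicity at most $k+1$ by connected open sets of diameter at most $w$. In particular, $\UW_k(\widetilde X)\leq w$.
\end{lemma}

\begin{proof}
Take the components of the preimages of the sets given by Lemma~\ref{l:cover}. If $x$ lies in such a component $W$, then $W$ is covered by the open balls of radius $w$ about the points of the orbit $\pi_1(X')x$. These balls are disjoint, so $W$ lies in the one about $x$. The last assertion follows by mapping to the nerve.
\end{proof}

From now until the end of Section~\ref{s:compress}, $Z$ is a regular cover of a compact Riemannian polyhedron, its deck group $\Gamma$ has finite cohomological dimension, and $k\geq 1$. We assume one of the following.
\begin{itemize}
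\item[(H1)] $Z$ is $k$-connected and uniformly $(k-1)$-connected with control $\rho$, and $\UW_k(Z)\leq 1$.
\item[(H2)] $Z$ has asymptotic dimension at most $k$ with control $\rho$.
\end{itemize}
In case (H2), the open $\frac12$-neighborhoods of the sets for $s=1$ form a cover of multiplicity at most $k+1$, so $\UW_k(Z)\leq\rho(1)+1$. In both cases we may therefore fix a cover $\mathcal U$ as in Lemma~\ref{l:cover}, with $w=\rho(1)+2$. We call a quantity \emph{bounded} if it has an upper bound depending only on $k$, $\rho$, and the scale and degree under discussion.

For a nonempty set $A\subset Z$, let $R(A)$ be the $\Delta$-complex with one $j$-simplex for each tuple $(x_0,\dots,x_j)$ of points of $A$. Repetitions are allowed, and faces are obtained by deleting entries. Put $R=R(Z)$, and let $R_s\subset R$ consist of the tuples of diameter at most $s$. We write $C_*$ and $C_*^s$ for the integral chain complexes of $R$ and $R_s$.

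Putting a point $x\in A$ at the front of every tuple contracts $R(A)$. On chains this is the cone operator $c_x$. It satisfies $\del c_xz=z$ for every cycle $z$, where $0$-cycles are required to have augmentation zero. The group $\Gamma$ permutes the simplices freely, so $C_*$ is a free resolution of $\ZZ$ over $\ZZ\Gamma$.

A homomorphism defined on $C_j^s$ has \emph{radius at most $r$} if it sends each simplex $(x_0,\dots,x_j)$ to a chain in $R(B(x_0,r))$. Its image then lies in $C_*^{2r}$. Radii add under composition, and $\del$ has radius at most $s$ on $C_*^s$.

\begin{definition}
A \emph{$j$-filler at scale $s$} is a homomorphism $h\co C_j^s\to C_{j+1}$ such that
\[\del h\del=\del\quad\text{on } C_{j+1}^s.\]
We say that $Z$ \emph{has $j$-fillers} if for every $s\geq1$ there is a $j$-filler at scale $s$ of bounded radius. If these can be chosen to commute with $\Gamma$, we say that $Z$ \emph{has equivariant $j$-fillers}.
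\end{definition}

Thus a filler fills every boundary, however large, by a chain that stays near it and depends linearly on it. The next lemma gives two ways of producing fillers.

\begin{lemma}\label{l:cone}
\begin{enumerate}
\item Let $\Phi\co C^s_{\leq j}\to C_*$ be an augmentation-preserving chain map of bounded radius, with $\Phi\del=0$ on $C^s_{j+1}$. Then there is a $j$-filler at scale $s$ of bounded radius.
\item Let $h$ be a $j$-filler at scale $s$ of bounded radius. Then there is a $(j+1)$-filler $h'$ at scale $s$, of bounded radius, with $\del h'+h\del=1$ on $C_{j+1}^s$.
\end{enumerate}
In both parts, equivariant data give an equivariant filler.
\end{lemma}

\begin{proof}
For (1), define $h$ on simplices $\sigma=(x_0,\dots,x_i)$, by induction on $i\leq j$, by
\[h\sigma=c_{x_0}(\sigma-\Phi\sigma-h\del\sigma).\]
The chain in parentheses is a cycle, so $\del h+h\del=1-\Phi$. Applying this to $\del\tau$ for $\tau\in C^s_{j+1}$ gives $\del h\del\tau=\del\tau$.

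For (2), the chain $\sigma-h\del\sigma$ is a cycle for each $(j+1)$-simplex $\sigma$. Put $h'\sigma=c_{x_0}(\sigma-h\del\sigma)$. Then $\del h'=1-h\del$, and so $\del h'\del=\del$. The statements about radius and equivariance are clear from the formulas.
\end{proof}

\begin{proposition}\label{p:fill}
The space $Z$ has $j$-fillers for every $j\geq k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:cone}, it is enough to construct, for each $s$, a chain map $\Phi$ as in part (1) with $j=k$.

Assume (H1). Let $\mathcal N$ be the nerve of $\mathcal U$, so $\dim\mathcal N\leq k$, and let $f\co Z\to\mathcal N$ be given by a partition of unity. Choose a linear order on $\mathcal U$ and a point $p_U$ in each $U\in\mathcal U$. Sending an increasing simplex $(U_0,\dots,U_i)$ to $(p_{U_0},\dots,p_{U_i})$ defines a chain map $\psi$ from the simplicial chains of $\mathcal N$ to $C_*$.

Uniform connectivity lets us build, one skeleton at a time, a map $\phi\co R_s^{(k)}\to Z$ that sends each vertex to itself and each simplex into a ball of bounded radius about its first vertex. Let $\mathcal N_\sigma$ be the subcomplex spanned by the members of $\mathcal U$ that meet $\phi(\sigma)$. Then $f\phi(\sigma)\subset\mathcal N_\sigma$. By cellular approximation, carried out on each simplex $\sigma$ inside $\mathcal N_\sigma$, the map $f\phi$ is homotopic to a cellular map $\alpha$ with $\alpha(\sigma)\subset\mathcal N_\sigma$. The chain map $\Phi=\psi\alpha_\#$ has bounded radius.

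Let $\tau$ be a $(k+1)$-simplex of $R_s$. Since $\pi_k(Z)=0$, the restriction of $\phi$ to the boundary of $\tau$ is null-homotopic. Hence the cycle $\alpha_\#\del\tau$ is a boundary in $\mathcal N$. But $\mathcal N$ has no simplices of dimension $k+1$, so this cycle is zero, and $\Phi\del\tau=0$.

Now assume (H2), and take the cover that it provides for the scale $s$. Order its members, choose a point $p_V$ in each member $V$, and choose for each $x\in Z$ a member $V(x)$ containing $x$. Put $\Phi(x_0,\dots,x_i)=0$ if two of the sets $V(x_0),\dots,V(x_i)$ coincide. Otherwise, sort these sets and let $\Phi(x_0,\dots,x_i)$ be the tuple of their chosen points, multiplied by the sign of the sorting permutation. This is a chain map on $C_*^s$ of radius at most $s+\rho(s)$. It vanishes in degree $k+1$, so $\Phi\del=0$ there.
\end{proof}

\section{Equivariant fillings}\label{s:equiv}

The fillers just constructed ignore the deck group. The goal of this section is to correct that without losing a dimension.

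\begin{proposition}[Main proposition for descent]\label{p:equiv}
The space $Z$ has equivariant $j$-fillers for every $j\geq k$. Moreover, there is a $K(\Gamma,1)$ of dimension at most $k+2$.
\end{proposition}

We first obtain equivariance in a high degree, and then lower the degree one step at a time. Let $g$ be the dimension of a finite-dimensional $K(\Gamma,1)$. In the next two lemmas, bounds may also depend on $g$.

\begin{lemma}[Starting in a high degree]\label{l:start}
If $Z$ has $k$-fillers, then it has equivariant $(k+g)$-fillers.
\end{lemma}

\begin{lemma}[Lowering the degree]\label{l:down}
If $Z$ has $j$-fillers and equivariant $(j+1)$-fillers, then it has equivariant $j$-fillers.
\end{lemma}

We deduce the proposition before proving the lemmas.

\begin{proof}[Proof of Proposition~\ref{p:equiv}]
A group of cohomological dimension $c$ has a $K(\Gamma,1)$ of dimension at most $\max(c,3)$ \cite[VIII.7.1]{Br82}, so some finite $g$ is available. Proposition~\ref{p:fill}, Lemma~\ref{l:start}, and $g$ applications of Lemma~\ref{l:down} give equivariant $k$-fillers. Lemma~\ref{l:cone}(2) then gives equivariant $j$-fillers for all $j\geq k$. So far their radii depend on $g$.

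For each $s$ we now have equivariant maps $h,h'$ with $\del h'+h\del=1$ on $C^s_{k+1}$. Let $M$ be any $\Gamma$-module. A $(k+1)$-cycle of $M\otimes_\Gamma C_*$ lies in $M\otimes_\Gamma C_*^s$ for some $s$, so this identity shows that it is a boundary. Therefore $H_{k+1}(\Gamma;M)=0$ for all $M$, and $\Gamma$ has homological dimension at most $k$. For a countable group, the cohomological dimension exceeds the homological dimension by at most one \cite[Theorem 4.6]{Bi81}. Hence there is a $K(\Gamma,1)$ of dimension at most $\max(k+1,3)\leq k+2$. Repeating the first paragraph with $g\leq k+2$ removes the dependence on $g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:start}]
Let $E_*$ be a free resolution of $\ZZ$ over $\ZZ\Gamma$ of length $g$, with augmentation $\epsilon$. Fix a basis of each $E_p$ over $\ZZ\Gamma$. We give $E_*\otimes C_*$ the diagonal action and the differential
\[\del(e\otimes c)=\del e\otimes c+(-1)^p e\otimes\del c,\qquad e\in E_p.\]

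Fix $s$. Set $s_g=s$. For $p=g,g-1,\dots,0$ in turn, choose a $k$-filler $h_p$ at scale $s_p$ of bounded radius, and then a bounded scale $s_{p-1}\geq s_p$ such that the image of $h_p$ lies in $C^{s_{p-1}}_{k+1}$. Put $\pi_p=1-\del h_p$ on $C_k^{s_p}$. Then
\begin{equation}\label{e:pi}
\del\pi_p=\del,\qquad \pi_p\del=0\ \text{ on } C^{s_p}_{k+1},\qquad c-\pi_pc\in\del C_{k+1}^{s_{p-1}}\ \text{ for } c\in C_k^{s_p}.
\end{equation}

By induction on $p$, we construct equivariant homomorphisms $\Theta\co E_p\otimes C_q^{s_p}\to C_{p+q}$, for all $q$, with three properties.
\begin{enumerate}
\item[(a)] $\del\Theta=\Theta\del$.
\item[(b)] $\Theta(e\otimes c)=0$ if $c$ has degree greater than $k$, or if $c\in\del C^{s_p}_{k+1}$.
\item[(c)] The maps $c\mapsto\Theta(e\otimes c)$ have bounded radius, uniformly in $e\in E_p$.
\end{enumerate}

Let $e$ be a basis element of $E_p$. We first define auxiliary maps $\theta_e$ on $C_q^{s_{p-1}}$ for $q\leq k$, satisfying
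\begin{equation}\label{e:theta}
\del\theta_e(c)=\Theta(\del e\otimes c)+(-1)^p\theta_e(\del c).
\end{equation}
If $p=0$, take $\theta_e(c)=\epsilon(e)c$. If $p>0$, use induction on $q$. For a simplex $c=(x_0,\dots,x_q)$, the right side of \eqref{e:theta} is a cycle, by (a) for $p-1$ and by \eqref{e:theta} for $q-1$. (When $p=1$ and $q=0$, its augmentation is $\epsilon(\del e)=0$.) Let $\theta_e(c)$ be the cone on this cycle from $x_0$. The maps $\theta_e$ have bounded radius, uniformly in $e$.

For $c\in C_q^{s_p}$, now define
\[
\Theta(e\otimes c)=
\begin{cases}
\theta_e(c)& q<k,\\
\theta_e(\pi_pc)& q=k,\\
0& q>k,
\end{cases}
\]
and extend by $\Theta(\gamma e\otimes c)=\gamma\Theta(e\otimes\gamma^{-1}c)$. Property (b) follows from \eqref{e:pi}. Property (c) holds because $\Gamma$ acts by isometries, and because taking linear combinations does not increase a bound on the radius.

It suffices to check (a) for the basis elements $e$. For $q<k$ it is \eqref{e:theta}. For $q=k$, we have
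\[
\del\theta_e(\pi_pc)=\Theta(\del e\otimes\pi_pc)+(-1)^p\theta_e(\del c),
\]
and $\Theta(\del e\otimes\pi_pc)=\Theta(\del e\otimes c)$ by \eqref{e:pi} and by (b) for $p-1$. For $q>k$, both sides of (a) vanish by (b). This completes the construction of $\Theta$, which is in particular defined on all of $E_*\otimes C_*^s$.

For a simplex $\sigma$, let $C_*(\sigma)$ be the chain complex of $R(A)$, where $A$ is the set of entries of $\sigma$. The augmented complexes $E_*\otimes C_*(\sigma)$ are acyclic, and $C_*^s$ is free over $\ZZ\Gamma$. By the acyclic carrier lemma, there is an equivariant, augmentation-preserving chain map $\Delta\co C_*^s\to E_*\otimes C_*^s$ with $\Delta\sigma\in E_*\otimes C_*(\sigma)$.

The composite $\Theta\Delta$ is an equivariant, augmentation-preserving chain map of bounded radius. By (b), it vanishes in degrees greater than $k+g$. Lemma~\ref{l:cone}(1) finishes the proof.
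\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:down}]
Let $h$ be a $j$-filler at scale $s$ of bounded radius, and let $h'$ be given by Lemma~\ref{l:cone}(2). Choose a bounded scale $s'\geq s$ such that the images of $h$ and $h'$ lie in $C_*^{s'}$. Let $\ell$ be an equivariant $(j+1)$-filler at scale $s'$ of bounded radius, and put $\pi=1-\del\ell$ on $C_{j+1}^{s'}$. Then $\pi$ is equivariant, $\del\pi=\del$, and $\pi\del=0$ on $C^{s'}_{j+2}$. Hence
\begin{equation}\label{e:factor}
\pi h\del=\pi(1-\del h')=\pi\quad\text{on }C^s_{j+1}.
\end{equation}

Choose a relatively compact set $\Omega\subset Z$ that contains exactly one point of each orbit. Let $\chi$ be the projection of $C_{j+1}$ onto the span of the simplices whose first vertex lies in $\Omega$. Then $\sum_{\gamma}\gamma\chi\gamma^{-1}=1$. Define
\[\bar h=\sum_{\gamma\in\Gamma}\gamma\,\chi\pi h\,\gamma^{-1}\co C_j^s\to C_{j+1}.\]
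Let $r$ be a bound on the radius of $\pi h$. The term indexed by $\gamma$ vanishes on $(x_0,\dots,x_j)$ unless $\gamma^{-1}x_0$ is within distance $r$ of $\Omega$. Since the action is proper, the sum is finite on every simplex.

The map $\bar h$ is equivariant. Each term has radius at most $r$, so $\bar h$ does too; the size of $\Omega$ plays no role. By \eqref{e:factor} and the equivariance of $\pi$,
\[\bar h\del=\sum_\gamma\gamma\chi\pi\gamma^{-1}=\sum_\gamma\gamma\chi\gamma^{-1}\pi=\pi.\]
Therefore $\del\bar h\del=\del\pi=\del$.
\end{proof}

\section{Compressing to the \texorpdfstring{$k$}{k}-skeleton}\label{s:compress}

In this section we return from chains to continuous maps. A continuous map $\varphi\co Z\to R$ has \emph{radius at most $r$} if $\varphi(x)\in R(B(x,r))$ for every $x$. Similarly, a map from a subcomplex of $R$ to $R$ has radius at most $r$ if it sends each closed simplex $(x_0,\dots,x_j)$ into $R(B(x_0,r))$.

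\begin{proposition}\label{p:map}
There is an equivariant map $Z\to R^{(m)}$ of bounded radius, where $m=\max(k,2)$.
\end{proposition}

The first lemma reaches a skeleton whose dimension depends only on $k$. This is what makes the final constant independent of $\dim Z$. The second lemma removes one dimension at a time.

\begin{lemma}\label{l:initial}
There is an equivariant map $Z\to R^{(m_0)}$ of radius at most $w$, where $m_0=(k+3)(k+1)-1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:equiv}, there is a simplicial $K(\Gamma,1)$ of dimension at most $k+2$. Let $E$ be its universal cover, and choose an equivariant map $e\co Z\to E$. For $0\leq p\leq k+2$, let $\mathcal V_p$ consist of the open stars, in the barycentric subdivision of $E$, of the barycenters of the $p$-simplices. These families cover $E$. Each consists of disjoint sets that $\Gamma$ permutes freely.

For each pair $a=(p,i)$, let $\mathcal W_a$ consist of all translates of the nonempty sets $e^{-1}(V)\cap U$, where $V$ runs over orbit representatives in $\mathcal V_p$ and $U$ runs over $\mathcal U_i$. These $m_0+1$ families cover $Z$. Each consists of disjoint open sets of diameter less than $w$, again permuted freely.

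Choose points $p_W\in W$ equivariantly. Lifting a partition of unity from $Z/\Gamma$, choose invariant functions $\lambda_a\geq0$ with sum $1$ such that the support of $\lambda_a$ lies in $\bigcup\mathcal W_a$. Order the indices $a$. For $x\in Z$, list in this order the points $p_W$ with $x\in W\in\mathcal W_a$ and $\lambda_a(x)>0$. Send $x$ to the point of the resulting simplex with barycentric coordinates $\lambda_a(x)$. This map has the required properties.
\end{proof}

\begin{lemma}\label{l:compress}
Let $j\geq2$, and suppose that $Z$ has equivariant $j$-fillers. Then for every $s\geq 1$ there is an equivariant map $R_s^{(j+1)}\to R^{(j)}$ of bounded radius.
\end{lemma}

\begin{proof}
For every nonempty $A\subset Z$ the complex $R(A)$ is contractible, so $R(A)^{(j)}$ is $(j-1)$-connected. Since $j\geq2$, the Hurewicz theorem identifies $\pi_j(R(A)^{(j)})$ with the group of $j$-cycles of $R(A)$.

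Let $h$ be an equivariant $j$-filler at scale $s$, of bounded radius $r\geq s$. We define the map on one simplex in each orbit and extend equivariantly. On the $(j-1)$-skeleton it is the inclusion. On a $j$-simplex $\sigma=(x_0,\dots,x_j)$, we alter the inclusion, relative to the boundary, by the element of $\pi_j(R(B(x_0,r))^{(j)})$ that corresponds to the cycle $-\del h\sigma$. The induced map on $C^s_j$ is then $1-\del h$.

The boundary of a $(j+1)$-simplex $\tau=(x_0,\dots,x_{j+1})$ is now mapped into $R(B(x_0,r+s))^{(j)}$. There it represents the cycle $\del\tau-\del h\del\tau=0$. So it is null-homotopic in that complex, and the map extends over $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:map}]
Start with the map of Lemma~\ref{l:initial}. Suppose that we have an equivariant map $Z\to R^{(j+1)}$ of bounded radius $r$, with $j\geq m$. Its image lies in $R_{2r}^{(j+1)}$. By Proposition~\ref{p:equiv} we may apply Lemma~\ref{l:compress} with $s=2r$. The composite is an equivariant map $Z\to R^{(j)}$ of bounded radius. After $m_0-m$ steps we are done.
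\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:asdim}]
For Theorem~\ref{thm:main} take $Z=\widetilde X$, which satisfies (H1). In Theorem~\ref{thm:asdim} the space $Z$ satisfies (H2). Since $k\geq2$, Proposition~\ref{p:map} gives an equivariant map $\varphi\co Z\to R^{(k)}$ of radius $r=r(k,\rho)$.

For any subgroup $\Gamma'\leq\Gamma$, this map descends to $Z/\Gamma'\to R^{(k)}/\Gamma'$. The target is a $\Delta$-complex of dimension $k$, so it can be subdivided into a simplicial complex of dimension $k$. Two points in one fiber have lifts $x,y\in Z$ with $\varphi(x)=\varphi(y)$. Any vertex of the open simplex containing this point is within distance $r$ of both $x$ and $y$. Hence $\UW_k(Z/\Gamma')\leq 2r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:npc}]
The space $\widetilde X$ is CAT(0), so it is contractible and so are its balls. Thus $\pi_1(X)$ has finite cohomological dimension, and after any rescaling the hypotheses of Theorem~\ref{thm:main} on connectivity hold with $\rho(r)=r$. Rescaling so that $\UW_k(\widetilde X)\leq1$ gives the first inequality, with $C_k=D(k,\rho)$. The second follows from the first and Lemma~\ref{l:lift}.
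\end{proof}

\begin{remark}
The assumption $k\geq2$ enters only through the Hurewicz theorem in Lemma~\ref{l:compress}. For $k=1$ we still obtain equivariant $1$-fillers, and a bound on the $2$-width of all the quotients. In this sense the obstruction in Theorem~\ref{thm:one} is not homological.
\end{remark}

\begin{remark}
A group of finite cohomological dimension is torsion-free. If $\pi_1(X)$ only has finite virtual cohomological dimension, then Theorem~\ref{thm:main} applies to the finite covers of $X$ with torsion-free fundamental group. Our method says nothing about $X$ itself.
\begin{question}
Does Theorem~\ref{thm:main} hold when $\pi_1(X)$ is finite, with a constant independent of its order?
\end{question}
\end{remark}

\section{Finite covers in dimension one}\label{s:one}

The purpose of this section is to prove Theorem~\ref{thm:one}. We reduce it to a statement about graphs. Write $N[x]$ for the set consisting of a vertex $x$ and its neighbors.

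A \emph{tree-decomposition} of a graph $Q$ is a tree $T$ together with a set of vertices of $Q$, called a \emph{bag}, for each node of $T$. Every edge of $Q$ must lie in some bag, and for every vertex $v$ the nodes whose bags contain $v$ must form a nonempty subtree $T_v$. We call a connected, locally finite graph $Q$ \emph{good} if, for each vertex $m$, it has a tree-decomposition whose bags have diameter at most $2$ in $Q$ and in which some bag contains $N[m]$. A path is good: use the sets $N[x]$ as bags.

We will use the standard fact that the intersection graph of a family of subtrees of a tree is \emph{chordal}, meaning that it has no induced cycle of length at least $4$.

\begin{proposition}[Main proposition for dimension one]\label{p:graph}
For every integer $L\geq2$ there is a proper cocompact action of a virtually free group $\Gamma$ on a good graph $Q$ with the following property. Let $H\supset Q$ be a graph on the same vertex set with no induced $4$-cycle. Suppose that $H$ is invariant under a subgroup $F'$ such that $\Gamma/F'$ carries a $\Gamma$-invariant finitely additive probability measure. Then some edge of $H$ joins two vertices at distance $L$ in $Q$.
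\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume $D\geq2$. Apply Proposition~\ref{p:graph} with $L>3(D+2)$. Let $Y$ be the $2$-complex whose simplices are the sets of at most three vertices at pairwise distance at most $2$ in $Q$. Make each simplex regular Euclidean, with edges of length $1$. The affine extension to $Y$ of a distance function on the vertices of $Q$ is $3$-Lipschitz, so $d_Q\leq 3d_Y$ on vertices.

Fix a tree-decomposition of $Q$ with bags of diameter at most $2$. The intersection graph of the subtrees $T_v$ is a chordal graph lying between $Q$ and the $1$-skeleton of $Y$. By repeatedly cutting along chords, we see that every cycle of $Q$ is contractible in $Y$. Each edge of $Y$ is homotopic to a path in $Q$, so $Y$ is simply connected.

Put $T'_v=\bigcup_{u\in N[v]}T_u$. These are subtrees, and they intersect for vertices that are adjacent in $Y$. Working one skeleton at a time, we obtain a map $Y\to T$ that sends each simplex $\sigma$ into the subtree $\bigcup_{v\in\sigma}T'_v$. Consider the fiber over a point of $T$, and let $t$ be a node nearest to that point. Every point of the fiber is within distance $1$ of a vertex $v$ with $t\in T'_v$. Such vertices are pairwise within distance $4$ in $Q$, and hence within distance $2$ in $Y$. Thus $\UW_1(Y)\leq4$.

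The group $\Gamma$ is residually finite, and only finitely many of its conjugacy classes move some point of $Y$ by less than $2D$. So there is a free normal subgroup $F$ of finite index whose nontrivial elements move every point by at least $2D$. Let $X=Y/F$. Then $\widetilde X=Y$.

Let $X'=Y/F'$ be a finite cover of $X$, or a regular cover with amenable deck group. In either case $\Gamma/F'$ has an invariant finitely additive probability measure. Suppose that $\UW_1(X')<D$. By Lemma~\ref{l:lift}, the space $Y$ has an $F'$-invariant cover of multiplicity at most $2$ by connected open sets of diameter at most $D$. Its nerve is a graph. Since the sets are connected, $\pi_1(Y)$ surjects onto the fundamental group of the nerve, so the nerve is a tree.

For a vertex $v$, the members of the cover that meet the union of the closed edges of $Q$ at $v$ span a subtree of the nerve. Let $H$ be the intersection graph of these subtrees. It is chordal and $F'$-invariant, and it contains $Q$. Its edges join vertices at distance at most $D+2$ in $Y$, and so at distance less than $L$ in $Q$. This contradicts Proposition~\ref{p:graph}.
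\end{proof}

It remains to prove the proposition. The idea is to make many copies of a pair of vertices compete. We arrange the copies so that any two of them are the diagonals of a quadrilateral with shorter sides. If the sides belong to $H$, then at most one of the copies is missing from $H$. By invariance, the pair then belongs to most translates of $H$.

Fix an integer $n\geq2$, and let $\Gamma$ be a group acting properly and cocompactly on a good graph $Q$. We build a larger graph $Q^+$ in one of two ways. In a \emph{vertex step}, the word \emph{center} means a vertex of $Q$. In an \emph{edge step} it means an edge, regarded as a set of two vertices. Let $A_1,\dots,A_b$ represent the orbits of centers, and put
\[\Gamma^+=\Gamma*\langle t_1\rangle*\dots*\langle t_b\rangle,\]
where each $t_a$ has order $n$.

Start with the graph $\Gamma^+\times_\Gamma Q$. It is a disjoint union of copies $gQ$ of $Q$, which we call \emph{pieces}. Call each coset $g\langle t_a\rangle$ a \emph{junction}. It is incident to the $n$ distinct pieces $gt_a^iQ$, and it \emph{marks} the center $gt_a^iA_a$ in each of them. The incidence graph of pieces and junctions is the Bass--Serre tree of the free product. Every center in every piece is marked by at least one junction, and by only finitely many.

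We obtain $Q^+$ by doing the following at each junction. All neighborhoods $N[\,\cdot\,]$ here are taken inside the pieces.
\begin{itemize}
\item \emph{Vertex step.} If the marked vertices are $m_1,\dots,m_n$, join every vertex of $N[m_i]$ to every vertex of $N[m_j]$, for all $i\neq j$.
\item \emph{Edge step.} If the marked edges are $e_1,\dots,e_n$, add a new complete graph with vertex set $e_1\times\dots\times e_n$. Join its vertex $c=(c_1,\dots,c_n)$ to every vertex of $N[c_i]$, for each $i$.
\end{itemize}
The vertex step is a form of the split composition of graphs \cite{Cu82}. In either case $Q^+$ is connected and locally finite, and $\Gamma^+$ acts on it properly and cocompactly. We identify $Q$ with the piece of the identity element.

From the point of view of the $i$-th piece at a junction, we call certain outside vertices \emph{clones}. In a vertex step, the vertices of $N[m_j]$ for $j\neq i$ are clones of $m_i$. In an edge step, $c$ is a clone of $c_i$. The edges that leave a piece are exactly those that join a clone of some vertex $x$ to a vertex of $N[x]$.

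\begin{lemma}\label{l:good}
Each piece is isometrically embedded in $Q^+$, and $Q^+$ is good.
\end{lemma}

\begin{proof}
Let $P$ be a piece. Every vertex outside $P$ lies beyond exactly one junction incident to $P$. Send each clone of $x\in P$ to $x$, and send every other vertex beyond a junction to a vertex of the center that this junction marks in $P$. This is a $1$-Lipschitz retraction onto $P$, which proves the first claim.

For the second claim, take a tree-decomposition of a piece with bags of diameter at most $2$. Suppose that we add some clones, putting a clone of $x$ in every bag that contains $x$. The bags still have diameter at most $2$ in $Q^+$. Indeed, if $x$ and $y$ share a bag, there is a vertex $z\in N[x]\cap N[y]$, and all clones of $x$ and $y$ are adjacent to $z$. The enlarged bags contain all edges between the piece and the added clones, and all edges between added clones from the same junction. If a bag contains $N[m]$ and all clones are added, then the enlarged bag contains every neighbor of $m$ in $Q^+$. We now assemble such decompositions, given a vertex $m$ of $Q^+$.

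In a vertex step, root the tree of pieces and junctions at the piece containing $m$. Give that piece a decomposition with a bag containing $N[m]$. Give every other piece a decomposition with a distinguished bag containing $N[m_j]$, where $m_j$ is the vertex marked by its parent junction. In each piece, add the clones from its child junctions. At a junction that marks $m_i$ in its parent piece, join the distinguished bag of each child piece to a bag of the parent piece that contains $m_i$. A vertex of $N[m_j]$ then occurs in a subtree for its own piece and in a subtree for the parent piece, and these are joined. All edges at the junction lie in bags of the parent piece. So we have the required decomposition.

In an edge step, add all clones in all pieces. For each junction create a new node whose bag is the complete graph at that junction. Join it, in each incident piece, to a bag containing the marked edge. This is a tree-decomposition of $Q^+$ with bags of diameter at most $2$. If $m$ lies in a piece, we choose the decomposition of that piece to have a bag containing $N[m]$. If $m=(c_1,\dots,c_n)$ is a new vertex, we choose the decompositions of the $n$ pieces at its junction to have bags containing $N[c_1],\dots,N[c_n]$. We join the new node to these bags, and enlarge its bag to consist of $m$ and all its neighbors in $Q^+$.
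\end{proof}

\begin{lemma}\label{l:cross}
Let $x,y\in Q$ be at distance $r+1\geq2$. Form $Q^+$ by a vertex step if $r+1$ is even, and by an edge step if it is odd. Then the pair $(x,y)$ has $\Gamma^+$-translates $(x_1,y_1),\dots,(x_n,y_n)$ in distinct pieces such that, for $i\neq j$, each of $x_i,y_i$ is within distance $r$ of each of $x_j,y_j$.
\end{lemma}

\begin{proof}
The middle of a geodesic from $x$ to $y$ is a center $\gamma A_a$ with $\gamma\in\Gamma$. Translate the pair by the powers of $\gamma t_a\gamma^{-1}$. The translated geodesics lie in the $n$ pieces at the junction $\gamma\langle t_a\rangle$, and their middles are the marked centers.

If $r+1=2l$, then $x_i$ and $y_i$ are within distance $l-1$ of $N[m_i]$. The distances in question are therefore at most $2(l-1)+1=r$.

If $r+1=2l+1$, then $x_i$ is at distance $l\geq1$ from an endpoint $u$ of $e_i$. So it is within distance $l$ of every new vertex $c$ with $c_i=u$, and similarly for $y_i$. Since $c_i$ and $c_j$ can be chosen independently, the distances in question are at most $2l=r$.
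\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:graph}]
Choose $n$ so large that $L-1$ iterations of the function
\[\varepsilon\mapsto \tfrac1n+2\sqrt\varepsilon,\]
starting from $0$, give a number less than $1$. Let $Q_0$ be a path of length $L$, and let $\Gamma_0$ be trivial. For $0\leq j\leq L-2$, put $Q_{j+1}=Q_j^+$ and $\Gamma_{j+1}=\Gamma_j^+$, using a vertex step if $L-j$ is even and an edge step if it is odd. Let $Q=Q_{L-1}$ and $\Gamma=\Gamma_{L-1}$. This group is a free product of finitely many finite groups, so it is virtually free. By Lemma~\ref{l:good}, the graph $Q$ is good and contains each $Q_j$ isometrically.

Given $H$ and $F'$, use the invariant measure on $\Gamma/F'$ to regard $gH$ as a random graph. For distinct vertices $x,y$, let $p(x,y)$ be the probability that $xy$ is not an edge of $gH$. This function is $\Gamma$-invariant. Put
\[\varepsilon_j=\sup\{p(x,y) : x,y\in Q_j,\ 0<d_Q(x,y)\leq L-j\}.\]
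Every $gH$ contains $Q$, so $\varepsilon_{L-1}=0$. We claim that
\begin{equation}\label{e:rec}
\varepsilon_j\leq\tfrac1n+2\sqrt{\varepsilon_{j+1}}.
\end{equation}

Let $x,y\in Q_j$ be distinct, and write $p=p(x,y)$. If $d_Q(x,y)<L-j$, then $p\leq\varepsilon_{j+1}\leq 2\sqrt{\varepsilon_{j+1}}$. If $d_Q(x,y)=L-j$, take the translates from Lemma~\ref{l:cross}. Let $I_i$ be the indicator of the event that $x_iy_i$ is not an edge of $gH$. It has mean $p$. Since $gH$ has no induced $4$-cycle, if $I_i=I_{i'}=1$ with $i\neq i'$, then one of the four pairs joining $\{x_i,y_i\}$ to $\{x_{i'},y_{i'}\}$ is not an edge. This has probability at most $4\varepsilon_{j+1}$. By the Cauchy--Schwarz inequality,
\[n^2p^2\leq\mathbb E\Bigl(\sum_i I_i\Bigr)^2\leq np+4n^2\varepsilon_{j+1}.\]
Thus $p(p-\frac1n)\leq4\varepsilon_{j+1}$, which proves \eqref{e:rec}.

By the choice of $n$ we get $\varepsilon_0<1$. So the two endpoints of $Q_0$ are adjacent in some translate of $H$, and they are at distance $L$ in $Q$.
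\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Let $X$ be one of the complexes constructed above. A graph that has a tree-decomposition with bags of diameter at most $2$ is quasi-isometric to a tree, with universal constants \cite{BS24}. The same is therefore true of $\widetilde X$. The product of a tree and a line has asymptotic dimension at most $2$, with a control function that does not depend on the tree \cite{LS05}. Hence $\widetilde X\times\RR$ has asymptotic dimension at most $2$, with a control function that does not depend on $X$. It is a regular cover of $X\times S^1$, and the deck group $F\times\ZZ$ has finite cohomological dimension. Applying Theorem~\ref{thm:asdim} to the subgroup $F$ bounds $\UW_2(X\times\RR)$ by a universal constant.
\end{proof}

\begin{remark}
The complexes in Theorem~\ref{thm:one} are not nonpositively curved, and we do not know whether dimension one remains exceptional in that class.
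\begin{question}
Does Corollary~\ref{cor:npc} hold for $k=1$?
\end{question}
\end{remark}

\end{document}
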